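\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Degeneracy Dependence and Thermodynamic Form of Single Ion Knight Shift Anomalies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the leading non-linearity of the Knight shift $K$ against the susceptibility $\chi$ inside the screening cloud of an $N$-fold degenerate Anderson ion, for any ratio of the temperature $T$ to the Kondo scale $T_0$. For a doublet the anomaly is of second order in $T_0$ and is fixed by thermodynamics: $K$ is a linear combination of $\chi$, a constant, $T^2\chi$ and the internal energy of the ion. For $N\ge3$ it is of first order and has the same shape at every nuclear site, with a high temperature tail proportional to $(N^2-4)/\ln^3(T/T_0)$. The derivation combines the operator product expansion with two exact identities and uses no expansion in $1/N$.
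\end{abstract}
\maketitle

Whether the Kondo screening cloud leaves a trace in nuclear magnetic resonance has been debated for more than fifty years \cite{heeger,bs,ishii,cjk,phk,kmc,kc,sa,ba}. The signature sought is a Knight shift $K$ which ceases to be linear in the susceptibility $\chi$ as the temperature falls through the Kondo scale $T_0$. No such anomaly was seen in Fe:Cu \cite{bs}. Many Ce and Yb compounds do show one, and it is now commonly assigned to lattice coherence \cite{curro}. To test that assignment one must know what a single ion can do. The relevant distances $r$ lie far inside the screening length $\xi_K=v_F/T_0$, and the relevant temperatures are those at which perturbation theory fails.

Here we find the form of the single ion anomaly in this regime. We set $\hbar=k_B=v_F=1$. Let $\Lambda$ be the smallest of the bandwidth, the charge excitation energies of the ion and $1/r$, and let $\Omega=\max(T,T_0)\ll\Lambda$. For an ion of degeneracy $N$ we show that
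\begin{align}
K&=a\chi+\frac{b+c\,Y_N(T/T_0)}{\Lambda}+O(\Omega/\Lambda^2), &&N\ge3,\label{mainN}\\
K&=a\chi+\frac b\Lambda+\frac{c\,T^2\chi+d\,E}{\Lambda^2}+O(\Omega^2/\Lambda^3), &&N=2.\label{main2}
\end{align}
Here $E(T)$ is the internal energy of the ion, that is, the integral of its specific heat, and $Y_N$ is a universal function defined below. The constants $a,b,c,d$ depend on the site and the band but not on $T$. All error estimates hold up to powers of $\ln(\Lambda/T_0)$. Since $\chi\sim1/\Omega$, the relative anomaly near $T_0$ is of order $T_0/\Lambda$ for a multiplet and $(T_0/\Lambda)^2$ for a doublet. We also compute the amplitudes for $k_Fr\gg1$ and the tail of $Y_N$, which shows that both orders are attained.

The idea of detecting the cloud in this way goes back to Heeger \cite{heeger}. Ishii \cite{ishii} found that at $T=0$ the polarization inside $\xi_K$ keeps the Ruderman-Kittel (RKKY) form. Chen, Jayaprakash and Krishnamurthy \cite{cjk} obtained $K\propto\chi$ at short distance by scaling methods, and a spin 1/2 calculation in the non-crossing approximation (NCA) showed no clear anomaly \cite{phk}. Kim, Makivic and Cox \cite{kmc,kc} applied the NCA to Ce and Yb multiplets. They found an anomaly that grows with $T_0$ and $r$, and argued from the weight of $f^0$ in the ground state that it is roughly linear in $T_0$. The scaling theory of Refs.~\cite{sa,ba} includes a third order calculation for $T\gg T_0$. On this basis Barzykin and Affleck conjectured that $K\propto\chi$ at short distance for all $T/T_0$, and Ref.~\cite{abs} later described the short distance behavior of such quantities as an open question. Equations (\ref{mainN}) and (\ref{main2}) contain the conjectured factorization and give the first correction to it.

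We work with the Anderson Hamiltonian, written in terms of the $N$ partial waves that hybridize with the ion:
\begin{equation}
{\cal H}=\sum_m\int dx\,\Big\{-i\psi_m^\dagger\partial_x\psi_m+\big[V(x)\psi_m^\dagger f_m+{\rm h.c.}\big]\Big\}+\epsilon_fn_f+\frac U2n_f(n_f-1).
\end{equation}
Incoming waves occupy $x<0$ and outgoing waves $x>0$. The ion is in the $f^1$ local moment regime, and $U$ may be infinite. The hybridization vanishes for $|x|>x_0$, with $x_0\lesssim1/\Lambda$. A flat band has $V(x)\propto\delta(x)$. A Lorentzian band is obtained by placing one auxiliary level between $f$ and $\psi(0)$, which changes nothing below.

The field adds $-hQ$, where $Q=\sum_m\mu_mN_m$ and $N_m$ counts all electrons with label $m$. We have $\sum_m\mu_m=0$ and write $\kappa=\sum_m\mu_m^2$; for a doublet $\mu_m=\pm1/2$. The contributions of the ion to $\langle Q\rangle$, to $\langle{\cal H}\rangle$ and to the electron number are called $M$, $E$ and $\nu$, and $\chi=\partial_hM$. The nucleus measures a bilinear ${\cal O}$ in the fields $\psi_m(x)$ with $|x|\lesssim r$, and $K$ is $\partial_h\langle{\cal O}\rangle$ less its value in the pure host. Only the part of ${\cal O}$ in the adjoint representation of $SU(N)$ responds linearly to $h$.

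At energies below $\Lambda$ the model reduces to the Coqblin-Schrieffer exchange \cite{cs},
\begin{equation}
{\cal H}_K=2\pi\lambda\sum_{mn}\psi_m^\dagger P_{mn}\psi_n,\qquad P_{mn}=X_{nm}-\delta_{mn}/N,\qquad X_{nm}=|n\rangle\langle m|,
\end{equation}
together with potential scattering and irrelevant terms. The coupling $\lambda\simeq1/[N\ln(\Lambda/T_0)]$ is small. Our one general input is the operator product expansion \cite{wilson}. It states that an operator localized within $1/\Lambda$ of the ion acts at low energy as
\begin{equation}
{\cal O}=\sum_iC_i\,\Lambda^{-d_i}{\cal O}_i.\label{ope}
\end{equation}
The ${\cal O}_i$ are renormalized products of ionic matrices with the fields and their derivatives at $x=0$, and they have the symmetry of ${\cal O}$. An operator of dimension $d_i$ has an expectation value of order $\max(\Omega,|h|)^{d_i}$. The $C_i$ do not depend on the state. The expansion is established to all orders in perturbation theory. As is standard, we also use it for $T\lesssim T_0$, where the strong coupling physics resides in the $\langle{\cal O}_i\rangle$. The same strategy gives the contact relations of cold Fermi gases \cite{bp}.

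We begin by listing the ${\cal O}_i$. Let $S^a$ be the $SU(N)$ generators of the ion, and let $J^a$ and $\rho$ be the spin and charge densities of the band. The adjoint operators of dimension zero and one are
\begin{equation}
S^a;\qquad J^a,\quad \rho S^a,\quad f^{abc}S^bJ^c,\quad d^{abc}S^bJ^c.\label{list1}
\end{equation}
Time derivatives vanish in equilibrium, and $\dot S^a\propto\lambda f^{abc}S^bJ^c$, so the fourth entry may be dropped. The last entry contains the symmetric tensor $d^{abc}$, which exists only for $N\ge3$. This is the origin of the difference between Eqs.~(\ref{mainN}) and (\ref{main2}).

For $N=2$ we need the next order. The neutral band operators of dimension two are $\partial\psi^\dagger\psi$ and $\psi^\dagger\partial\psi$, each a singlet plus a triplet, and the singlet $\psi^\dagger_\uparrow\psi_\uparrow\psi^\dagger_\downarrow\psi_\downarrow$. Equivalently, there are two triplets $\partial\vec J$, $\rho\vec J$ and three singlets $\partial\rho$, $\rho^2$, $j_H$, where $j_H$ is the energy density. Combining them with $1$ and $\vec S$ gives seven triplets. Three of these, $\partial\vec J$, $\vec S\partial\rho$ and $\vec S\times\partial\vec J$, are eliminated by the time derivatives of $\vec J$, $\rho\vec S$ and $\vec S\times\vec J$. There remain
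\begin{equation}
\vec S\,j_H,\qquad \rho^2\vec S,\qquad\rho\vec J,\qquad\rho\,\vec S\times\vec J.\label{list2}
\end{equation}
The charge density decouples from ${\cal H}_K$ \cite{affleck}. To leading order the last two operators therefore average to zero, and the second gives a multiple of $T^2M$. We still need $\vec Sj_H$. We also need $\rho\vec S$ beyond leading order, since its dimension is lower.

Both follow from an exact identity. It is a version, for an impurity, of Zamolodchikov's factorization of bilinears in conserved currents \cite{zam}; related bilinears on defects appear in Ref.~\cite{jlz}. Let $\alpha=Q,\nu,H$ label the moment, the number and the energy. Let $j_\alpha(x)$ be the corresponding band density, which is also the current, and let $q_\alpha$ be the amount contained in $|x|<x_0$, including the ion. With $\Delta_\alpha(y)=j_\alpha(-y)-j_\alpha(y)$, the conservation laws read
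\begin{equation}
\dot q_\alpha=\Delta_\alpha(x_0),\qquad\partial_tj_\alpha=-\partial_xj_\alpha\quad(|x|>x_0).
\end{equation}
On either side taken alone the fields obey free equations of motion and free anticommutators, so their equilibrium correlations are those of the free gas. In particular $\langle j_\alpha\rangle$ has its free value $\bar\jmath_\alpha$. For $y>x_0$ define
\begin{equation}
B_{\alpha\beta}(y)=\tfrac12q_\alpha\,[j_\beta(y)+j_\beta(-y)]-(\alpha\leftrightarrow\beta).
\end{equation}
Because the state is stationary,
\begin{equation}
\partial_y\langle q_\alpha[j_\beta(y)+j_\beta(-y)]\rangle=\langle q_\alpha\dot\Delta_\beta(y)\rangle=-\langle\Delta_\alpha(x_0)\Delta_\beta(y)\rangle.
\end{equation}
For two points on the same side write $\langle j_\alpha(x)j_\beta(x+u)\rangle=A_{\alpha\beta}(u)=A_{\beta\alpha}(-u)$. For opposite sides, stationarity gives $(\partial_u-\partial_{u'})\langle j_\alpha(-u)j_\beta(u')\rangle=0$, so this correlator is a function $\tilde A_{\alpha\beta}(u+u')$. Hence
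\begin{equation}
\langle\Delta_\alpha(x_0)\Delta_\beta(y)\rangle=(A_{\alpha\beta}+A_{\beta\alpha})(y-x_0)-(\tilde A_{\alpha\beta}+\tilde A_{\beta\alpha})(y+x_0),
\end{equation}
which is symmetric in $\alpha$ and $\beta$. Thus $\langle B_{\alpha\beta}\rangle$ is independent of $y$. Letting $y\to\infty$, where the average factorizes, we obtain
\begin{equation}
\langle B_{\alpha\beta}\rangle=\langle q_\alpha\rangle\bar\jmath_\beta-\langle q_\beta\rangle\bar\jmath_\alpha.\label{fact}
\end{equation}
The host contribution $2x_0\bar\jmath_\alpha$ to $\langle q_\alpha\rangle$ cancels in this expression. With $\bar\jmath_Q=\kappa h/2\pi$, $\bar\jmath_\nu=0$ and $\bar\jmath_H=N\pi T^2/12+\kappa h^2/4\pi$, we have
\begin{equation}
\langle B_{Q\nu}\rangle=-\frac{\kappa h\nu}{2\pi},\qquad
\langle B_{QH}\rangle\Big|_{N=2}=\frac1{4\pi}\Big[\Big(\frac{2\pi^2T^2}3+\frac{h^2}2\Big)M-hE\Big].\label{Bs}
\end{equation}

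Now take $y\sim1/\Lambda$. The operators $j_Q(y)$, $q_Q$, $B_{Q\nu}$ and $B_{QH}$ are then localized and have expansions of the form (\ref{ope}). At zero coupling they reduce to $J$, $S$, $\rho S$ and $Sj_H$, apart from derivatives and pure band operators. The change of basis is then triangular, so it remains invertible for small $\lambda$. We may therefore use these four operators, whose averages are known exactly, in place of the corresponding entries of (\ref{list1}) and (\ref{list2}).

The same counting applies to singlets. Up to dimension one these are $1$, $\rho$ and the exchange operator, and the last two may be traded for $j_\nu$ and $q_H$. At $h=0$, any localized singlet therefore has the average
\begin{equation}
{\rm const}+{\rm const}\times E/\Lambda+O(\Omega^2/\Lambda^2).\label{singlet}
\end{equation}
This holds in particular for the valence $\nu$.

We insert Eqs.~(\ref{Bs}) and (\ref{singlet}) in Eq.~(\ref{ope}) and differentiate at $h=0$. For $N=2$, $q_Q$ gives $\chi$, $j_Q$ gives a constant, and $B_{Q\nu}$ gives a constant plus a multiple of $E/\Lambda$. The operators (\ref{list2}) give $T^2\chi$ and $E$. This proves Eq.~(\ref{main2}). For $N\ge3$, the only further temperature dependence at order $1/\Lambda$ comes from $d^{abc}S^bJ^c$. Its linear response is dimensionless and is a property of the exchange model alone, so it is a universal function $Y_N(T/T_0)$. This proves Eq.~(\ref{mainN}).

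For a flat band the result also holds when the ion and the band have different $g$ factors. The substitution $\psi_m(x)\to e^{ih'\mu_mx}\psi_m(x)$ removes the difference $h'$ between their Zeeman fields and leaves the hybridization unchanged. To first order it adds to ${\cal O}$ a localized operator of order $h'/\Lambda$. By Eq.~(\ref{singlet}) this alters only $b$ and $d$, to the stated accuracy.

We turn to the amplitudes, which are universal for $1/k_F\ll r\ll\xi_K$. For $s$-wave scattering the oscillating polarization is
\begin{equation}
\langle{\cal O}\rangle=-\frac{{\rm Im}\,[e^{2ik_Fr}{\cal G}]}{8\pi^2r^3},\qquad{\cal G}=\sum_m\mu_m{\cal G}_m,\label{pol}
\end{equation}
\begin{equation}
{\cal G}_m=4\pi ir\langle\psi^\dagger_m(-r)\psi_m(r)\rangle=4\pi Tr\,e^{2ih\mu_mr}\sum_{n\ge0}e^{-2\omega_nr}\,[1-it_m(i\omega_n)],\label{Gm}
\end{equation}
where $t_m$ is the $t$ matrix and $\omega_n=(2n+1)\pi T$. Higher partial waves supply a fixed angular factor, and potential scattering supplies a fixed phase. We omit both.

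Consider first the doublet, for which ${\cal G}=i\,{\rm Im}\,{\cal G}_\uparrow$. The free charge sector contributes the factor $(2\pi Tr/\sinh2\pi Tr)^{1/2}$ \cite{affleck}. In the spin sector only $J$, $S$ and $S$ times the spin energy density survive. The spin energy is separately conserved and has $\bar\jmath=\pi T^2/12+h^2/8\pi$, so Eq.~(\ref{fact}) gives
\begin{equation}
{\rm Im}\,{\cal G}_\uparrow=\Big(\frac{2\pi Tr}{\sinh2\pi Tr}\Big)^{1/2}\big[c_0M+c_1rh+c_2r^2\Phi+O(r^3)\big],\qquad
\Phi=\Big(\frac{\pi^2T^2}3+\frac{h^2}2\Big)M-hE.\label{spin}
\end{equation}
The $c_i$ depend only on $rT_0$ and can be found at weak coupling. To second order, with a band cutoff $D$,
\begin{align}
t_\uparrow&=2\pi\lambda\langle S^z\rangle+2\pi\lambda^2\int_{-D}^Dd\epsilon\,\frac{\frac34-M\tanh[(\epsilon+h/2)/2T]}{i\omega_n+h/2-\epsilon}\nonumber\\
&=2\pi\lambda\langle S^z\rangle-\frac{3i\pi^2}2\lambda^2-4\pi\lambda^2M\Big[\Psi(n+1+z)-\ln\frac D{2\pi T}\Big].
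\end{align}
Here $\Psi$ is the digamma function, $z=-ih/2\pi T$ and $\langle S^z\rangle=(1+\lambda)M$. With $s=4\pi Tr$ and Euler's constant $\gamma$, summation by parts and the expansion of the Lerch series give
\begin{align}
(1-e^{-s})\sum_{n\ge0}e^{-ns}\Psi(n+1+z)&=\Psi(1+z)+\sum_{n\ge1}\frac{e^{-ns}}{n+z},\nonumber\\
\sum_{n\ge1}\frac{e^{-ns}}{n+z}&=e^{sz}\Big[-\ln s-\gamma-\Psi(1+z)+s\big(z+\tfrac12\big)-\frac{s^2}4\big(z^2+z+\tfrac16\big)+\dots\Big].
\end{align}
We use $\Psi(1+z)={\rm Re}\,\Psi(1+z)+1/2z-(i\pi/2)\coth(h/2T)$ and, in terms of order $\lambda^2$, $2M=\tanh(h/2T)$. Writing ${\cal G}_\uparrow=(2\pi Tr/\sinh2\pi Tr)\,e^{ihr}F$, we find
\begin{align}
{\rm Re}\,F&=1-\tfrac32\pi^2\lambda^2-8\pi\lambda^2Mhr\,(L-1)+O(r^2),\nonumber\\
{\rm Im}\,F&=-2\pi\lambda_rM+2\pi^2\lambda^2hr+4\pi\lambda^2Mr^2\big[(2L-3)h^2-\tfrac23\pi^2T^2\big]+O(r^3),
\end{align}
where $L=\ln s+\gamma+{\rm Re}\,\Psi(1+z)$ and $\lambda_r=\lambda+\lambda^2[2\ln(2Dr)+2\gamma+1]$.

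In ${\rm Im}\,(e^{ihr}F)$ the function $L$ cancels. The remaining terms of order $r^2$ assemble into the single combination $(\pi^2T^2/3+h^2/2)M$. This is what Eq.~(\ref{spin}) requires, since $E=O(\lambda^2)$, and it checks the operator counting for all $h/T$. Comparison gives
\begin{equation}
c_0=-2\pi\lambda_r,\qquad c_1=1+\tfrac12\pi^2\lambda_r^2,\qquad c_2=2\pi\lambda_r(1-4\lambda_r),
\end{equation}
up to terms of order $\lambda_r^3$, with the running coupling $\lambda_r\simeq1/[2\ln(\xi_K/r)]$. The Knight shift of a doublet is therefore
\begin{equation}
K=\frac{\lambda_r\cos2k_Fr}{4\pi r^3}\Big\{\chi-r^2\Big[\frac{\pi^2}3T^2\chi+(1-4\lambda_r)\Big(\frac{\pi^2}3T^2\chi-E\Big)\Big]\Big\}+{\rm const}.\label{K2}
\end{equation}
Only the coefficients have been expanded in $\lambda_r$. The functions $\chi$ and $E$ are the full ones, known at all temperatures from the Bethe Ansatz \cite{bethe}.

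The term $-hE$ in $\Phi$ can be checked at strong coupling. In the Fermi liquid, $M=\chi_0h$ and $E=\frac12\chi_0h^2+\frac12\gamma_0T^2$, so the cubic part of $\Phi$ is $hT^2(\pi^2\chi_0/3-\gamma_0/2)$. At that fixed point, the only spin operator of dimension three which conserves $S^z$ and is not a derivative is $(J^z)^3$. Its average is proportional to $h(h^2+2\pi^2T^2)$. Since $\Phi$ is the average of a local operator and has no $h^3$ term, its $hT^2$ term must vanish too. This gives $\gamma_0=2\pi^2\chi_0/3$, which is the known Wilson ratio of two \cite{noz}.

We now treat $N\ge3$. Put $S=\sum_m\mu_mX_{mm}$. The component of $d^{abc}S^bJ^c$ along the field is proportional to
\begin{equation}
{\cal R}=2\pi\sum_{mn}\psi^\dagger_mR_{mn}\psi_n,\qquad R_{mn}=(\mu_m+\mu_n)X_{nm}-\frac2N\delta_{mn}(\mu_m+S).
\end{equation}
Unequal hybridization widths $\Gamma_m=\Gamma(1+2\zeta\mu_m)$ add $\zeta\lambda{\cal R}$ to ${\cal H}_K$, along with the other operators of (\ref{list1}). We cancel the induced level splitting by shifting the $f$ levels. For an interaction $2\pi\sum\psi_m^\dagger W_{mn}\psi_n$, poor man's scaling \cite{pms} reads $\partial_\ell W_{mn}=\sum_k[W_{kn},W_{mk}]$, where $\ell$ is the logarithm of $T_0$ over the running cutoff. For $W=\lambda(P+\zeta R)$ this gives, to first order in $\zeta$,
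\begin{equation}
\partial_\ell W=N\lambda^2(P+\zeta R).\label{rg}
\end{equation}
Thus $\zeta$ does not run at this order. We normalize $Y_N$ by writing the term of order $\zeta h$ in the free energy as $-\kappa\zeta hY_N$. In other words, $\kappa\zeta Y_N$ is the magnetization produced at zero field by the unequal widths. It is defined up to a constant and a multiple of $T_0\chi$, neither of which affects the anomaly.

To find the amplitude, insert $t_m=2\pi\lambda\langle P_{mm}\rangle$ in Eq.~(\ref{Gm}). Through first order in $r$,
\begin{equation}
{\cal G}=-2\pi i\lambda M+2i\kappa hr+4\pi\lambda hr\sum_m\mu_m^2\langle P_{mm}\rangle.
\end{equation}
At zero coupling $\langle{\cal R}\rangle=2h\sum_m\mu_m^2\langle P_{mm}\rangle$, so the last term is $2\pi r\langle\lambda{\cal R}\rangle$. This fixes the coefficient in the operator expansion. In linear response $\langle\lambda{\cal R}\rangle=-\kappa hY_N$, and hence
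\begin{equation}
K=\frac1{4\pi r^3}\big[\lambda_r\chi\cos2k_Fr+\kappa\,r\,Y_N(T/T_0)\sin2k_Fr\big]+{\rm const}.\label{KN}
\end{equation}
Here $\lambda_r\simeq1/[N\ln(\xi_K/r)]$, and the amplitudes and phases have corrections of relative order $\lambda_r$. The anomaly oscillates in quadrature with the RKKY term and is not reduced by the factor $\lambda_r$.

It remains to show that $Y_N$ is not merely a combination of $1$ and $\chi$. For this we extend the gradient formula of Friedan and Konechny \cite{fk} to first order in the field. As $Y_N$ is universal, we may take a flat band and use the substitution above to put the field on the ion alone. The band then enters only through the kernel $\pi T/\sin\pi T(\tau-\tau')$, which is covariant under M\"obius maps $\tau\to w(\tau)$ of the thermal circle. The partition function $Z$ is therefore unchanged when the $f$ levels, $U$, $\Gamma_m$ and $h$ are all multiplied by $w'(\tau)$. To first order in $h$, the factor multiplying $h$ may be omitted. Indeed, undoing the map then leaves a static system with a modulated field of unchanged time average.

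Multiplying the other energies by $e^{\sigma(\tau)}$ rescales $T_0$ locally. To second order in $\sigma$, this changes $\ln Z$ by $\bar\sigma\,\partial_\ell\ln Z+\frac12\iint\sigma(\tau)\sigma(\tau')G(\tau-\tau')$. Here $\bar\sigma$ is the time average and $\partial_\ell=T_0\partial/\partial T_0$. At separated times, $G$ is the connected correlator of $\Theta=\partial_\ell{\cal H}$. Constant $\sigma$ shows that $\iint G=\partial_\ell^2\ln Z$. For a M\"obius map with parameter $\varepsilon$,
\begin{equation}
\sigma=\ln w'=2\varepsilon\cos2\pi T\tau-\varepsilon^2+\varepsilon^2\cos4\pi T\tau+O(\varepsilon^3).
\end{equation}
Invariance at order $\varepsilon^2$ gives $\partial_\ell\ln Z=\iint G\cos2\pi T(\tau-\tau')$, and so
\begin{equation}
(\partial_\ell^2-\partial_\ell)\ln Z=\frac2T\int_0^{1/T}d\tau\,\sin^2(\pi T\tau)\,G(\tau)+O(h^2).\label{grad}
\end{equation}
Contact terms drop out of the right side.

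For $T\gg T_0$, Eq.~(\ref{rg}) gives $\Theta$ in terms of $\lambda_T\simeq1/[N\ln(T/T_0)]$. To leading order,
\begin{equation}
G=N^2\lambda_T^4\Big(\frac{\pi T}{\sin\pi T\tau}\Big)^2\sum_{mn}\big\langle(P+\zeta R)_{mn}(\tau)\,(P+\zeta R)_{nm}(0)\big\rangle,
\end{equation}
where the average is taken for the free ion. For ionic matrices $A$ and $A'$, the part of $\int d\tau\langle A(\tau)A'\rangle$ linear in $h$ is $(h/2NT^2)\,{\rm Tr}\,S\{A,A'\}$. Direct multiplication gives
\begin{equation}
\sum_{mn}P_{mn}R_{nm}=\sum_{mn}R_{mn}P_{nm}=NS-\frac4NS.
\end{equation}
The term of order $\zeta h$ on the right of Eq.~(\ref{grad}) is thus $4\pi^2(N^2-4)\lambda_T^4\,\kappa\zeta h/T$. The same term of $\ln Z$ is $\kappa\zeta hY_N/T$. Therefore $(\partial_\ell^2-\partial_\ell)Y_N=4\pi^2(N^2-4)\lambda_T^4$, and with $\partial_\ell\lambda_T=N\lambda_T^2$ we obtain
\begin{equation}
Y_N={\rm const}-\frac{4\pi^2}3\,\frac{N^2-4}N\,\lambda_T^3+O(\lambda_T^4).\label{tail}
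\end{equation}
This tail cannot be absorbed in $\chi\propto1/T$. The first order anomaly is therefore present for every $N\ge3$, and its coefficient vanishes at $N=2$ as it must. As a check on the normalization, Eq.~(\ref{grad}) at $h=\zeta=0$ and $N=2$ yields the known entropy $\ln2-(\pi^2/4)(2\lambda_T)^3$ \cite{bethe}.

To judge the size of these effects, take $k_Fr=3.3$ and $T_0=400$\,K, as in Ref.~\cite{kmc}, with a Fermi energy of 3\,eV. Then $rT_0\simeq0.02$. Several conclusions follow. (i) For a doublet, the correction in Eq.~(\ref{K2}) at $T=T_0$ is of order $10^{-3}$ of the shift, and it is of order $10^{-6}$ if $T_0=10$\,K. The null result of Ref.~\cite{phk} thus reflects a selection rule as well as a small $T_0$. A large anomaly from a doublet must come from physics outside this model, such as excited levels or intersite effects. (ii) For a multiplet, the relative anomaly in Eq.~(\ref{KN}) is of order $rT_0/\lambda_r$ times the variation of $NY_N$. This recovers the linear dependence on $T_0$ proposed in Ref.~\cite{kmc}. Its temperature dependence, however, is that of $Y_N$, since the change of valence enters only at the next order. (iii) Both laws are linear in ${\cal O}$, so they also hold for an incoherent sum over the ions within a distance $r$. For a multiplet, the deviations from linearity at different sites must be proportional to one another. For a doublet, they must be combinations of the measured $T^2\chi$ and the integrated specific heat.

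To summarize, the Knight shift anomaly inside the cloud of a single ion is of first order in $T_0$ for $N\ge3$ and of second order for $N=2$. For the doublet it is given at all $T/T_0$ by the susceptibility and the internal energy. For larger $N$ it reduces to one function, which involves no spatial resolution and whose high temperature form is Eq.~(\ref{tail}). We have not obtained $Y_N$ in closed form for $T\lesssim T_0$. The results assume an $SU(N)$ symmetric ion, so a fit to CeSn$_3$ would also require the excited spin-orbit multiplet and a sum over distant sites.

\end{document}
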